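# The number of rich words is exp(Θ(n^{2/3}))

Claude

*Autonomous unpublished manuscript*

**Abstract.** A word of length $n$ is *rich* if it has $n$ distinct nonempty palindromic factors, the maximum possible. We prove that over every fixed alphabet with at least two letters there are $\exp(\Theta(n^{2/3}))$ rich words of length $n$. This disproves a conjecture of Guo, Shallit and Shur. The previous bounds were $\exp(\Omega(\sqrt n))$ and $\exp(n^{1-o(1)})$. We also determine the maximum factor complexity of rich words exactly, and show that their maximum palindromic length is $\Theta(n^{2/3})$, which disproves a conjecture of Rukavicka.

## 1. Introduction

Rich words were introduced in [6, 8]. Let $R_q(n)$ be the number of rich words of length $n$ over $q$ letters.

### Previous results

**Enumeration.** Guo, Shallit and Shur [9] proved the best known lower bound,
$$\ln R_2(n)\ge \tfrac{2\pi}{\sqrt3}\sqrt n-O(\ln n).$$
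They conjectured that $R_2(n)=O\big((n/g(n))^{\sqrt n}\big)$ for some $g(n)\to\infty$. Rukavicka proved $\ln R_q(n)=o(n)$ [12], and later gave a quantitative bound whose saving over $n$ is a function of the iterated logarithm [15]. The October 2026 version of [15] leaves the conjecture open. To our knowledge, no bound $\ln R_q(n)=O(n^{1-\epsilon})$ was known.

**Factor complexity.** For fixed $q$, the best known upper bound on the number of length-$k$ factors of a rich word is $k^{O(\log k)}$ [13].

**Palindromic factorization.** Let $\mathrm{PL}(w)$ be the least number of palindromes whose product is $w$. Let $\mathrm{luf}(w)\ge \mathrm{PL}(w)$ be the number of factors obtained by repeatedly removing the longest palindromic suffix. For rich words of length $n$ over a fixed alphabet, Rukavicka [14] proved $\mathrm{luf}(w)=O(n/e^{c\sqrt{\ln n}})$ and conjectured $\mathrm{luf}(w)=O(\sqrt n)$.

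### New results

Let $\rho_q(n)$ count the rich words of length $n$ on at most $q$ letters, up to renaming letters. Put $\Phi(m)=\sum_{i=1}^m\varphi(i)\sim 3m^2/\pi^2$, where $\varphi$ is Euler's function. From now on, all implied constants are absolute.

**Theorem A.** For $2\le q\le n$,
$$\ln\rho_q(n)=\Theta\big(q^{1/3}n^{2/3}\big),\qquad \ln R_q(n)=\Theta\big(q^{1/3}n^{2/3}+q\ln q\big).$$

**Theorem B.** For $q\ge2$ and $k\ge1$, the maximum number of distinct length-$k$ factors of a rich word over $q$ letters is exactly
$$1+(q-1)\sum_{j=1}^k\Phi(j).$$
This is asymptotic to $(q-1)k^3/\pi^2$ as $k\to\infty$.

**Theorem C.** For $2\le q\le n$, the maxima of $\mathrm{PL}(w)$ and of $\mathrm{luf}(w)$ over rich words of length $n$ over $q$ letters are both $\Theta(q^{1/3}n^{2/3})$.

We do not determine the leading constants in Theorems A and C.

### Method and credit

Our starting point is the spine method that Gawrychowski, Kociumaka, Rytter and Waleń [7] used to bound the number of palindromes in a labelled tree. Densely packed palindromes force a short period. The periodic ones are grouped along maximal periodic paths, called *spines*, which barely overlap. A length threshold then balances the resulting counts.

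In Section 4 we apply this method at every scale of the period, to encode a rich word rather than to count its palindromes. A cubic complexity bound alone would lose a logarithmic factor in Theorem A; see [16].

The second ingredient is an embedding of the *switches* of a rich word into the tree of coprime pairs. Switches, and their use in bounding palindromic complexity, come from [13]. Our Lemma 2 strengthens a uniqueness statement of that paper. Our period recurrence is modelled on the classical one for central Sturmian words [10, Chapter 2].

The lower bounds concatenate Christoffel words in order of slope, following the classical construction of convex lattice polygons by Jarník and Arnold.

## 2. Preliminaries

We write $x^R$ for the reversal of $x$ and $\mathrm{per}(x)$ for its least period. Every positive integer $p\ge|x|$ counts as a period, so $\mathrm{per}(\varepsilon)=1$. We use three standard facts [10].

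* An integer $1\le p\le |u|$ is a period of a palindrome $u$ if and only if the prefix of $u$ of length $|u|-p$ is a palindrome.
* (Fine–Wilf.) A word with periods $p,p'$ and length at least $p+p'$ has period $\gcd(p,p')$.
* If $x$ has period $p$, and a factor of $x$ of length at least $p$ has a period $d$ dividing $p$, then $x$ has period $d$.

For $w=w[1..n]$, let $u_t$ be the longest palindromic suffix of $w[1..t]$, and let $\ell_t=|u_t|$. Clearly $\ell_{t+1}\le\ell_t+2$.

By [6, 8], $w$ is rich if and only if each $u_t$ occurs only once in $w[1..t]$. In that case $u_1,\dots,u_n$ are exactly its nonempty palindromic factors. Factors and reversals of rich words are rich.

Call a nonempty suffix $x$ of $w[1..t]$ *new at $t$* if neither $x$ nor $x^R$ occurs in $w[1..t-1]$. The next lemma is well known.

**Lemma 1.** Let $w$ be rich.

(a) A nonempty suffix $x$ of $w[1..t]$ is new at $t$ if and only if $|x|\ge\ell_t$.

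(b) For two consecutive occurrences of a palindrome $u$, the letter after the first equals the letter before the second.

*Proof.* (a) If $|x|\ge\ell_t$, then both $x$ and $x^R$ contain $u_t$. If $|x|<\ell_t$, then $x^R$ is a proper prefix of $u_t$.

(b) This is trivial for $u=\varepsilon$. Otherwise let $y$ be the factor spanned by the two occurrences. The longest palindromic suffix of $y$ occurs only once in $y$, so it is longer than $u$. It therefore begins with $u$, and so equals $y$. Thus $y$ is a palindrome. ∎

## 3. Switches and coprime pairs

Fix a rich word $w$ of length $n$ on at most $q$ letters. A *switch* is a pair $(u,\{a,b\})$, where $u$ is a possibly empty palindrome, $a\ne b$ are letters, and $aub$ or $bua$ occurs in $w$.

The *type* of a nonempty palindrome $u$ is $(v,c)$, where $v$ is its longest proper palindromic prefix and $c$ is the next letter. Thus $u$ begins with $vc$ and ends with $cv$.

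Let $H_{v,c}$ be the multigraph on the alphabet that has one edge $\{a,b\}$ for each switch $(u,\{a,b\})$ with $u$ of type $(v,c)$.

**Lemma 2.** Each $H_{v,c}$ is a forest. There are at most $q-1$ switches with $u=\varepsilon$.

*Proof.* The *time* of a switch is the first position $t$ at which $aub$ or $bua$ ends. Name the letters so that $aub$ ends there. This word is new at $t$ and is not a palindrome, so $\ell_t<|u|+2$.

If $u=\varepsilon$, then $\ell_t=1$. So $t>1$ is the first occurrence of a letter, which proves the second claim.

Suppose $u$ has type $(v,c)$. Then $u_t$ is either $b$, or $bxb$ for a proper palindromic suffix $x$ of $u$. Hence $\ell_t\le|v|+2$, and $cvb$ is new at $t$. Every edge of $H_{v,c}$ incident to $b$ gives an occurrence of $cvb$ or $bvc$. So no such edge has time less than $t$.

Distinct edges of $H_{v,c}$ have distinct times, because a palindrome of type $(v,c)$ cannot be a proper suffix of another one. Insert the edges in order of time. Each has an endpoint that was previously isolated, so no cycle is formed. ∎

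The ordered pairs of coprime positive integers form a binary tree $\mathcal T$, the Calkin–Wilf tree [5]. Its root is $(1,1)$, and the children of $(r,s)$ are $(r,r+s)$ and $(r+s,s)$. By Euclid's algorithm, each pair appears exactly once. For $i\ge2$, exactly $\varphi(i)$ pairs have sum $i$.

**Proposition 3.** The switches can be labelled by nodes of $\mathcal T$ so that each label is used at most $q-1$ times, and the label $(r,s)$ of $(u,\{a,b\})$ satisfies
$$r+s\le |u|+2,\qquad \min(r,s)\le \mathrm{per}(u). \tag{1}$$

*Proof.* For a palindrome $u$ and a letter $a$, put $\pi_a(u)=\mathrm{per}(ua)$. The nonempty proper borders of $ua$ are the prefixes $xa$ of $u$ with $x$ a palindrome. So $\pi_a(u)=|u|-|x|$ for the longest such $x$, and $\pi_a(u)=|u|+1$ if there is none.

Let $u$ have type $(v,c)$, and put $p=|u|-|v|=\mathrm{per}(u)$. Then
$$\pi_c(v)\le p\le\pi_a(u)\ \text{ for all }a,\qquad \pi_d(u)=p+\pi_d(v)\ \text{ for }d\ne c. \tag{2}$$
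The inequalities hold because $vc$ is a factor of $u$, which is a factor of $ua$. The equality follows from the description of the borders.

*Parents.* Root each component of $H_{v,c}$, choosing $c$ as the root of its own component. Consider a switch $(u,\{d,d'\})$ with $u$ of type $(v,c)$, where $d$ is the endpoint farther from the root. Then $d\ne c$, and $dvc$ or $cvd$ occurs in $w$. So $(v,\{c,d\})$ is a switch. Call it the *parent* of $(u,\{d,d'\})$.

In $H_{v,c}$, at most one edge leads from $d$ towards the root. A switch is therefore determined by its parent, together with the choice of which of the parent's two letters is $c$. So the switches form at most $q-1$ binary trees, rooted at the switches with $u=\varepsilon$.

*Labels.* We attach the two coordinates of a label to the two letters of the switch. We maintain (1), and also the invariant that the coordinate attached to a letter $a$ is at most $\pi_a(u)$.

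Roots receive $(1,1)$. Suppose the parent $(v,\{c,d\})$ has coordinates $\lambda_c,\lambda_d$. For its child $(u,\{d,d'\})$:

* replace $\lambda_d$ by $\lambda_c+\lambda_d$ and attach it to $d$;
* keep $\lambda_c$ in place and attach it to $d'$.

By (2),
$$\lambda_c\le p\le\pi_{d'}(u),\qquad \lambda_c+\lambda_d\le p+\pi_d(v)=\pi_d(u).$$
The new sum is at most $|v|+2+p=|u|+2$, and the new minimum is $\lambda_c\le p$. This proves (1) and the invariant.

The two choices of $c$ give the two different children in $\mathcal T$. Hence each tree of switches embeds in $\mathcal T$. ∎

Counting the pairs allowed by (1) gives the following.

**Corollary 4.**

(a) For an integer $j\ge1$, at most $(q-1)(\Phi(j)-1)$ switches have $|u|+2\le j$.

(b) For real $P,K\ge1$, at most $2qP(K+1)\le 4qPK$ switches have $\mathrm{per}(u)\le P$ and $|u|\le K$.

### Upper bound in Theorem B

Let $\mathrm{pal}(j)$ be the number of palindromic factors of length $j$, and let $S(j)$ be the number of switches with $|u|=j$.

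For a palindromic factor $u$, consider the graph whose vertices are the letters adjacent to occurrences of $u$ and whose edges are the switches $(u,\cdot)$. It is connected by Lemma 1(b). So the number of factors $bub$ is at most one plus the number of these switches. Thus $\mathrm{pal}(j+2)\le\mathrm{pal}(j)+S(j)$, and for $j\ge1$,
$$\mathrm{pal}(j-1)+\mathrm{pal}(j)\le 1+q+\sum_{i\le j-2}S(i)\le 2+(q-1)\Phi(j).$$

We now use a finite form of an identity from [1, 4]. Let $1\le k\le n$, and let $N$ be the number of sets $\{x,x^R\}$ with $x$ a factor of length $k$. By Lemma 1(a),
$$N=\#\{t\ge k:\ell_t\le k\}=\sum_{j=1}^k\mathrm{pal}(j)-(k-1).$$
The number of factors of length $k$ is therefore at most
$$2N-\mathrm{pal}(k)=1+\sum_{j=1}^k\big(\mathrm{pal}(j-1)+\mathrm{pal}(j)-2\big)\le1+(q-1)\sum_{j=1}^k\Phi(j).\qquad∎$$

## 4. Encoding a rich word along its spines

Prepending a fresh letter preserves richness and increases each of $n$, $q$ and $\mathrm{luf}$ by one. For the upper bounds in Theorems A and C, we may therefore assume that **the letter $w[1]$ occurs only once**. Let $q\le n$, and put
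$$M=q^{1/3}n^{2/3},\qquad P_0=(n/q)^{1/3}.$$

### 4.1 Offers

An *offer* is a pair $(t,v)$ with $1\le t<n$ such that, for some letter $b$:

* $v$ is a palindrome with $|v|<\ell_t$;
* $w[1..t]$ ends with $bv$;
* $bvb$ does not occur in $w[1..t]$.

The offers at time $t$ depend only on $w[1..t]$. The offer is *accepted* if $w[t+1]=b$, and *declined* otherwise. If it is accepted, then $bvb$ is a new palindrome, so $u_{t+1}=bvb$.

The *gap* of the offer is $g=\ell_t-|v|$. The palindrome $u_t$ ends with $bv$, begins with $vb$, and has period $g$.

At each step $t\to t+1$, exactly one of the following happens.

1. $\ell_{t+1}=1$, and $w[t+1]$ is the first occurrence of a letter.
2. $\ell_{t+1}=\ell_t+2$, and $w[t+1]$ equals the letter preceding $u_t$.
3. $2\le\ell_{t+1}<\ell_t+2$, and an offer is accepted.

**Lemma 5.**

(a) The gaps of the accepted offers sum to at most $2n$.

(b) For each palindrome $v$, the number of accepted offers $(\cdot,v)$ is at most twice the number of switches $(v,\cdot)$.

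(c) For $1\le P\le n$, at most $3n/P$ offers have $\mathrm{per}(v)\ge P$.

*Proof.* (a) The numbers $\ell_t+2-\ell_{t+1}$ are nonnegative and sum to at most $2n$. At an accepted offer this number is the gap.

(b) For an accepted offer, $u_t$ does not start at position 1, since otherwise $u_t=w[1]=b=w[t+1]$. Let $e$ be the letter preceding $u_t$. Then $evb$ occurs in $w[1..t]$, so $e\ne b$ and $(v,\{e,b\})$ is a switch. The pair $(v,b)$ determines the accepted offer, because $bvb$ first ends at position $t+1$.

(c) Give $(t,v)$ the doubled centre $z=2t+1-|v|\in[1,2n]$. A position $i$ lies in this occurrence of $v$ exactly when $|2i-z|\le|v|-1$.

Distinct offers have distinct centres. Indeed, suppose $(t,v)$ and $(t',v')$ share a centre and $t<t'$. Then $v'$ has a central occurrence of $bvb$ ending at $t+1$. But $v'$ also occurs strictly farther left, as a prefix of $u_{t'}$. So $bvb$ occurs in $w[1..t]$, a contradiction.

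Now take two offers with $|v|\le|v'|$ and centres $z$ and $z'=z+\delta$, where $\delta$ may have either sign. If $i$ and $i+\delta$ both lie in $v$, then
$$|2(i+\delta)-z'|=\tfrac12\big|(2i-z)+(2(i+\delta)-z)\big|\le|v'|-1.$$
So $i+\delta$ lies in $v'$, and
$$w[i+\delta]=w[z'-i-\delta]=w[z-i]=w[i].$$
Thus $|\delta|$ is a period of $v$. The offers in question therefore have centres at least $P$ apart, and there are at most $2n/P+1\le3n/P$ of them. ∎

### 4.2 Upper bound in Theorem C

Each factor counted by $\mathrm{luf}(w)$ is some $u_t$, in its occurrence ending at $t$. Undo steps of kind 2 for as long as possible. We reach a central part $u_{t'}$ of this factor that is either the first occurrence of a letter, or a word $bvb$ created by an accepted offer. Different factors give different positions $t'$.

By Corollary 4(a), Lemma 5(b) and the inequality $\Phi(j)-1\le j^2/2$, at most $q+qP_0^2$ factors have length at most $P_0$. At most $n/P_0$ factors are longer. Hence $\mathrm{luf}(w)\le 3M$. ∎

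### 4.3 Spines

There can be linearly many accepted offers, as in $ba^{n-1}$. We group the periodic ones along spines.

Call an offer *spinal* if $|v|\ge2g$. Its *spine* is the pair $(i,g)$, where $u_t=w[i..t]$. Since $\ell_t\ge3$, we have $i\ge2$.

**Lemma 6.**

(a) A spinal offer satisfies $\mathrm{per}(v)=\mathrm{per}(u_t)=g$ and $w[i-1]\ne w[i-1+g]$.

(b) Among the offers with a given spine, all except possibly the last are accepted.

(c) If $K\ge8P$, then at most $2n/K$ spines with $g<2P$ have an offer with $|v|>K$.

*Proof.* (a) Let $p=\mathrm{per}(v)\le g$. By Fine–Wilf, $p$ divides $g$, so $u_t$ has period $p$. If $p<g$, then
$$u_t[p]=u_t[g]=b,\qquad u_t[p+1..p+|v|+1]=u_t[1..|v|+1]=vb.$$
This is a forbidden occurrence of $bvb$, so $p=g$. Also $w[i-1]\ne b=w[i-1+g]$, because $u_t$ begins with $vb$.

(b) If an offer at a time $t'>t$ has the same spine, then $w[i..t']$ has period $g$. Hence $w[t+1]=w[t+1-g]=w[i+|v|]=b$.

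(c) Take two such spines $(i,g)$ and $(i',g')$ with $0\le i'-i\le K/2$. The palindromes $u_t,u_{t'}$ of the corresponding offers are longer than $K$. So they overlap in more than $K/2\ge4P>g+g'$ positions. By Fine–Wilf, both have period $\gcd(g,g')$, and (a) gives $g=g'$.

If $i<i'$, then the positions $i'-1$ and $i'-1+g$ lie in $u_t$ and carry equal letters, contradicting (a). So the two spines coincide.

Distinct spines of this kind therefore start more than $K/2$ apart, and all start in $[1,n-K]$. ∎

### 4.4 A predictor that rarely errs

Predict that an offer is accepted if it is spinal and an earlier offer has the same spine. Otherwise predict that it is declined. An *error* is an offer for which the prediction is wrong.

For a power of two $P\le n$, let *class $P$* consist of the offers with $P\le\mathrm{per}(v)<2P$. By Lemma 6(a), all offers of one spine lie in the same class.

**Lemma 7.** Put $x=P/P_0$. Class $P$ has at most $3M/x$ offers. If $x\le1$, it has at most $257M\sqrt x$ errors.

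*Proof.* The first claim is Lemma 5(c).

A non-spinal error is an accepted offer. By Lemma 6(b), a spine contributes errors only if its first offer is accepted. It then contributes at most two, at its first and last offers.

Put $K=8\sqrt{n/(qP)}$. Since $P\le P_0$, we have $K\ge8P$. There are three contributions in class $P$.

* At most $16qPK$ accepted offers have $|v|\le K$, by Lemma 5(b) and Corollary 4(b). These offers, and the spines they start, account for at most $32qPK$ errors.
* An accepted non-spinal offer with $|v|>K$ has gap greater than $K/2$. By Lemma 5(a), there are at most $4n/K$ of them.
* Spines whose first offer has $|v|>K$ account for at most $4n/K$ errors, by Lemma 6(c).

The total is at most $32qPK+8n/K=257\sqrt{qnP}=257M\sqrt x$. ∎

### 4.5 Upper bound in Theorem A

Rename the letters so that they first appear in the order $0,1,2,\dots$. Within each class, order the offers by time, and then by $|v|$. Record:

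* the set of positions at which a letter first appears;
* for each class, the set of ranks of its errors.

This record determines $w$. Suppose $w[1..t]$ is known. We can compute all offers up to time $t$, with their classes, ranks and predictions. The record then tells us whether an offer at time $t$ is accepted, and which one. If none is, and $t+1$ is not a first appearance, the step is of kind 2. In every case $w[t+1]$ is determined.

It remains to count records. For $0<y\le1$, a set of size at most $N$ has at most
$$y^{-m}(1+y)^N\le\exp\big(yN+m\ln(1/y)\big) \tag{3}$$
subsets of size at most $m$. We bound the logarithm of the number of choices for each part of the record.

* For the first appearances, (3) with $y=q/n$ gives $q+q\ln(n/q)\le\frac32M$.
* For a class with $x\le1$, Lemma 7 and (3) with $y=x^{3/2}$ give $M\sqrt x\,\big(3+386\ln(1/x)\big)$.
* For a class with $x>1$, allowing all subsets gives $3M/x$.

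The values of $x$ form a geometric progression with ratio 2, so these bounds sum to $O(M)$. Therefore $\ln\rho_q(n)=O(q^{1/3}n^{2/3})$. ∎

## 5. The construction

### 5.1 Good words

**Lemma 8.** If $XZ$ and $ZY$ are rich and share at most $|Z|$ nonempty palindromic factors, then $XZY$ is rich.

*Proof.* The word $XZY$ has at least $|XZ|+|ZY|-|Z|=|XZY|$ nonempty palindromic factors. ∎

Call a rich binary word *good* if each of its factors of the form $0^h$ is also a prefix, and each of its factors of the form $1^h$ is also a suffix. The words $\varepsilon$, $01$ and $0101$ are good. If $U$ is good, then so are $0U$ and $U1$, because the added letter creates a new longest run of that letter.

Define two morphisms:
$$\mu_0:\ 0\mapsto0,\ 1\mapsto01,\qquad \mu_1:\ 0\mapsto01,\ 1\mapsto1.$$
Let $\theta$ reverse a word and exchange its letters. Then $\theta$ preserves richness and goodness, and $\theta\mu_0=\mu_1\theta$.

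**Lemma 9.** If $U$ and $V$ are good, then $W=\mu_0(U)\mu_1(V)$ is good.

*Proof.* *The morphisms preserve richness.* This is known (see [8]), but the proof is short. Let $T$ be rich, with $e$ ones. Each of its $|T|+1$ palindromes $x$ gives a palindrome $\mu_0(x)0$ in $\mu_0(T)0$. These are distinct and begin with 0. Exactly $e$ of the palindromes $x$ end with 1. For these, deleting the two outer zeros of $\mu_0(x)0$ gives $e$ further palindromes, which begin with 1.

The total is $|T|+1+e=|\mu_0(T)0|$. So $\mu_0(T)0$ is rich, and hence so is $\mu_0(T)$. Applying $\theta$ gives the claim for $\mu_1$.

*$W$ is rich.* Write $U=U'1^i$ and $V=0^jV'$ with $i,j$ maximal. Put $k=i+j$ and $Z=(01)^k$. Then $W=\mu_0(U')\,Z\,\mu_1(V')$, and both
$$A=\mu_0(U')Z=\mu_0(U1^j)\quad\text{and}\quad A'=Z\mu_1(V')=\mu_1(0^iV)$$
are rich.

The word $A$ avoids $11$ and $A'$ avoids $00$, so their common factors alternate. Since $U1^j$ avoids $1^{k+1}$, an alternating factor of $A$ has at most $k$ ones. Symmetrically, an alternating factor of $A'$ has at most $k$ zeros.

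A common nonempty palindrome is therefore alternating, with length in $\{1,3,\dots,2k-1\}$. There are at most $2k=|Z|$ such words, so Lemma 8 applies.

*The run conditions hold.* Since $\theta(W)=\mu_0(\theta V)\mu_1(\theta U)$, it suffices to treat zeros. Suppose $0^h$ occurs in $W$.

* If $h=1$, then either $U\ne\varepsilon$ or $V$ begins with 0. In both cases $W$ begins with 0.
* If $h\ge2$ and $U$ has no 1, then the occurrence lies in the initial run of $W$, because $\mu_1(V)$ avoids $00$.
* If $h\ge2$ and $U$ has a 1, then $U$ ends with 1, so the occurrence lies in $\mu_0(U)$. Then $0^{h-1}$ is a factor of $U$, hence a proper prefix of $U$. So $W$ begins with $0^h$. ∎

For a binary word $\alpha=\alpha_1\cdots\alpha_k$, put $\mu_\alpha=\mu_{\alpha_1}\circ\cdots\circ\mu_{\alpha_k}$ and $c_\alpha=\mu_\alpha(01)$. Induction using Lemma 9 gives the following.

**Corollary 10.** Let $\mathcal A$ be the set of leaf addresses of a finite binary tree in which every internal node has two children. If the words $U_\alpha$ are good, then $\prod_{\alpha\in\mathcal A}\mu_\alpha(U_\alpha)$, taken in lexicographic order, is good.

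The pair $(|\mu_\alpha(0)|,|\mu_\alpha(1)|)$ is the node of $\mathcal T$ with address $\alpha$. Let $\mathcal A_m$ be the leaf set of the subtree whose internal nodes are the pairs with sum at most $m$. There are $\Phi(m)-1$ internal nodes, so
$$|\mathcal A_m|=\Phi(m)\le m^2,\qquad m<|c_\alpha|\le2m\quad(\alpha\in\mathcal A_m).$$

### 5.2 Lower bound in Theorem A

We first show that the words $c_\alpha$, for $\alpha\in\mathcal A_m$, form a prefix code. For words $x,y$ ending in 1, write $x\prec y$ if $x$ begins with $z0$ and $y$ begins with $z1$ for some $z$. Both morphisms preserve $\prec$. For $\mu_1$ this is immediate. For $\mu_0$, note that $z0$ is followed by another letter in $x$, so the images begin with $\mu_0(z)00$ and $\mu_0(z)01$.

Every $c_{0\alpha}$ begins with $00$ and every $c_{1\beta}$ begins with $01$. Hence $c_{\gamma0\alpha}\prec c_{\gamma1\beta}$ for all $\alpha,\beta,\gamma$, which proves the claim.

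Choose each $U_\alpha$ from $\{\varepsilon,01\}$ in Corollary 10. This gives $2^{\Phi(m)}$ distinct good words of length at most $2m^3$. Take $m=\lfloor(n/2)^{1/3}\rfloor$ and pad these words with ones to length $n$. At most $n+1$ of them have the same padded form, so
$$R_2(n)\ge 2^{\Phi(m)}/(n+1).$$
Also $\rho_2(n)=R_2(n)/2\ge2$ for $n\ge2$. Hence there is an absolute $c>0$ with $\ln\rho_2(n)\ge cn^{2/3}$ for all $n\ge2$.

For general $q$, split $n$ into $h=\lfloor q/2\rfloor$ fixed block lengths, each at least $\lfloor n/h\rfloor\ge2$. Fill the blocks with rich words on pairwise disjoint binary alphabets. The result is rich by Lemma 8 with $Z=\varepsilon$. Thus
$$\ln\rho_q(n)\ge ch\lfloor n/h\rfloor^{2/3}=\Omega(q^{1/3}n^{2/3}).$$

Finally, $\rho_q(n)\le R_q(n)\le q!\,\rho_q(n)$. Also $R_q(n)\ge q!$, because a permutation of the alphabet followed by copies of its last letter is rich. This completes the proof of Theorem A. ∎

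### 5.3 Lower bound in Theorem B

A binary word is *balanced* if the numbers of ones in any two of its factors of equal length differ by at most one. We use the following classical facts.

**(F1)** [10, Chapter 2; 11] There are $B(m)=1+\sum_{j=1}^m\Phi(j)$ balanced words of length $m$. Each has the form $x_0\cdots x_{m-1}$, where
$$x_j=\lfloor(j+1)\gamma+\eta\rfloor-\lfloor j\gamma+\eta\rfloor \tag{4}$$
for an irrational $\gamma\in(0,1)$ and a real $\eta$. A balanced word has at most $m+1$ distinct factors of length $m$.

**(F2)** [2, 3] The words $c_\alpha$ are the lower Christoffel words. If $c_\alpha$ has length $d$ and $e$ ones, then $\gcd(e,d)=1$ and its prefix of length $i$ has $\lfloor ie/d\rfloor$ ones. As $\alpha$ runs through $\mathcal A_m$ lexicographically, $e/d$ runs in increasing order through the mediants of consecutive Farey fractions of order $m$.

Define
$$W_m=\prod_{\alpha\in\mathcal A_m}c_\alpha^2.$$
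This word is good by Corollary 10, and $|W_m|\le4m^3$. For example,
$$W_3=(0001)^2(00101)^2(01011)^2(0111)^2.$$

**Lemma 11.** $W_m$ contains every balanced word of length $m$.

*Proof.* In (4), $x_j=1$ exactly when $\eta$ lies in the arc $[-(j+1)\gamma,-j\gamma)$ of $\mathbb R/\mathbb Z$. So the set of words obtained by varying $\eta$ depends only on the cyclic order of the points $-j\gamma$, for $0\le j\le m$. While $\gamma$ stays strictly between two consecutive Farey fractions of order $m$, these points remain distinct and keep their cyclic order.

We may therefore replace $\gamma$ by the mediant $e/d$ of that interval. Each of the $m+1$ half-open arcs between adjacent points contains its left endpoint, which is a multiple of $e/d$ modulo 1. So each of the words is a factor of a power of the corresponding $c_\alpha$. Since $|c_\alpha|>m$, it is a factor of $c_\alpha^2$. ∎

Pad $W_k$ with initial zeros and final ones to get a good word $G$ whose longest runs are $0^N$ and $1^N$, for some $N$. For $0\le a\le q-2$, let $G_a$ be the copy of $G$ on the letters $a,a+1$.

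Join $G_0,\dots,G_{q-2}$, overlapping $G_{a-1}$ and $G_a$ in the word $a^N$. At each join, the only common nonempty palindromes are $a,\dots,a^N$. So the result is rich by Lemma 8. By Lemma 11, it has at least
$$(q-1)B(k)-(q-2)=1+(q-1)\sum_{j=1}^k\Phi(j)$$
factors of length $k$. This completes the proof of Theorem B. ∎

### 5.4 Lower bound in Theorem C

Let $n\ge4$ and $m=\lfloor(n/4)^{1/3}\rfloor$. Pad $W_m$ with ones to a good word $W$ of length $n$. By (F2), the prefix of $W$ of length $i$ has $\lfloor f(i)\rfloor$ ones, for a convex piecewise linear function $f$.

For $i<j$, convexity gives $f(i+k)-f(i)\le f(j+k)-f(j)$. Taking floors changes each side by less than one. So of two factors of equal length, the earlier has at most one more 1 than the later. Inside a palindrome, reflection exchanges earlier and later. Hence every palindromic factor of $W$ is balanced.

Suppose $W$ is a product of $r$ palindromes. By (F1), each contains at most $m+1$ distinct factors of length $m$. At most $m-1$ further factors cross each boundary. Lemma 11 gives $B(m)\le2mr$, so
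$$\mathrm{PL}(W)\ge \frac{B(m)}{2m}=\Omega(n^{2/3}).$$
For $n=2,3$, a bound of this order is trivial.

For general $q$, concatenate $\lfloor q/2\rfloor$ such words of nearly equal lengths on disjoint binary alphabets. The result is rich, and no palindrome crosses a block boundary. Its palindromic length is therefore $\Omega(q^{1/3}n^{2/3})$. Together with Section 4.2 and $\mathrm{PL}\le\mathrm{luf}$, this completes the proof of Theorem C. ∎

## References

1. P. Baláži, Z. Masáková, E. Pelantová. Factor versus palindromic complexity of uniformly recurrent infinite words. *Theoret. Comput. Sci.* 380 (2007).
2. J. Berstel, A. de Luca. Sturmian words, Lyndon words and trees. *Theoret. Comput. Sci.* 178 (1997).
3. J. Berstel, A. Lauve, C. Reutenauer, F. Saliola. *Combinatorics on Words: Christoffel Words and Repetitions in Words.* AMS, 2008.
4. M. Bucci, A. De Luca, A. Glen, L. Q. Zamboni. A connection between palindromic and factor complexity using return words. *Adv. Appl. Math.* 42 (2009).
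5. N. Calkin, H. S. Wilf. Recounting the rationals. *Amer. Math. Monthly* 107 (2000).
6. X. Droubay, J. Justin, G. Pirillo. Episturmian words and some constructions of de Luca and Rauzy. *Theoret. Comput. Sci.* 255 (2001).
7. P. Gawrychowski, T. Kociumaka, W. Rytter, T. Waleń. Tight bound for the number of distinct palindromes in a tree. arXiv:2008.13209.
8. A. Glen, J. Justin, S. Widmer, L. Q. Zamboni. Palindromic richness. *European J. Combin.* 30 (2009).
9. C. Guo, J. Shallit, A. M. Shur. Palindromic rich words and run-length encodings. *Inform. Process. Lett.* 116 (2016). See also arXiv:1503.09112, Section 4.
10. M. Lothaire. *Algebraic Combinatorics on Words.* Cambridge University Press, 2002.
11. F. Mignosi. On the number of factors of Sturmian words. *Theoret. Comput. Sci.* 82 (1991).
12. J. Rukavicka. On number of rich words. arXiv:1701.07778.
13. J. Rukavicka. Upper bound for palindromic and factor complexity of rich words. arXiv:1810.03573.
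14. J. Rukavicka. Palindromic factorization of rich words. arXiv:2110.13078.
15. J. Rukavicka. Subexponential upper bound on the number of rich words. arXiv:2511.11069, version of October 2026.
16. N. Stucky-Mack. Counting words of polynomially bounded complexity. arXiv:2611.35538.
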